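\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator\dv{div}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\title[Dependence of the asymptotic Dirichlet problem on the operator]{On the dependence of the asymptotic Dirichlet problem on the operator and on the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problems
\[
\begin{cases}
Q_pv=0 \text{ in } M\\
v=\varphi \text{ on }\partial_\infty M
\end{cases}
\]
on a Cartan-Hadamard manifold of sectional curvature at most $-1$, where $Q_1$ is the mean curvature operator and $Q_p$, $p>1$, is the $p$-Laplacian. We prove that in dimension at least three they are independent of one another: the set of $p$ for which the problem is solvable for all continuous $\varphi$ can be any $F_{\sigma\delta}$ subset of $[1,\infty)$, and no other set occurs. In particular, solvability for harmonic functions neither implies nor follows from solvability for minimal graphs. We also prove that solvability can be lost, for all $p$ at once, under a $(1+\ve)$-bi-Lipschitz change of metric that keeps the curvature bound. The proof has three parts. The first determines how each operator averages rapidly oscillating boundary data. The second constructs negatively curved layers that translate boundary data by a prescribed amount. The third stacks these layers and reduces solvability to the convergence of a numerical series.
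\end{abstract}

\maketitle

\section{Introduction}

A Cartan-Hadamard manifold $M$ has a compactification $\overline M=M\cup\partial_\infty M$ \cite{EO}, and the asymptotic Dirichlet problem asks for an entire solution of a given equation with prescribed continuous values on $\partial_\infty M$. Its study goes back to the questions of Greene and Wu on bounded harmonic functions \cite{GW}. Under pinched negative curvature it was solved by Anderson \cite{A} and Sullivan \cite{Su} for the Laplacian and by Holopainen \cite{Ho} for the $p$-Laplacian. For minimal graphs see \cite{GR,RT,CHR} and the survey \cite{He}. Bonorino, Casteras, Klaser, Ripoll and Telichevesky \cite{BCKRT} solved it for graphs of prescribed mean curvature $f(x,v)$ over the hyperbolic space.

Here we assume only that the sectional curvature satisfies $K_M\le-1$, and we compare the problems
\begin{equation}\label{ADP}
\begin{cases}
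Q_pv=0 \text{ in } M,\quad v\in C^0(\overline M)\\
v=\varphi \text{ on }\partial_\infty M,
\end{cases}
\end{equation}
where
\[
Q_1v=-\dv\frac{\nabla v}{\sqrt{1+|\nabla v|^2}},\qquad Q_pv=-\dv\big(|\nabla v|^{p-2}\nabla v\big)\quad(p>1).
\]
Let $S(M)$ be the set of $p\in[1,\infty)$ for which \eqref{ADP} is solvable for every $\varphi\in C^0(\partial_\infty M)$.

The known results suggest that the operator hardly matters. Ripoll and Telichevesky \cite{RT}, following Choi's work on the Laplacian \cite{Ch}, proved that $S(M)=[1,\infty)$ under a strict convexity condition at infinity (the SC condition). This condition always holds in dimension two, and it holds in higher dimensions under weak lower curvature bounds \cite{RT,CHR}. In the other direction, Ancona \cite{An2} and Borb\'ely \cite{Bo} found three-dimensional examples with $2\notin S(M)$. Holopainen \cite{Ho2} and Holopainen and Ripoll \cite{HR} adapted Borb\'ely's example so that $S(M)=\emptyset$. The authors of \cite{HR} remark on the surprising agreement of the hypotheses needed for the different equations. To our knowledge, no manifold with $K_M\le -1$ was known on which one of the problems \eqref{ADP} is solvable and another is not.

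Our aim is to find all the relations between these problems, and to decide whether their solvability is stable under bounded changes of the metric. We now state the results. Recall that an $F_{\sigma\delta}$ set is a countable intersection of countable unions of closed sets.

\begin{thm}\label{main}
Let $n\ge3$ and let $S\subset[1,\infty)$ be an $F_{\sigma\delta}$ set. There is an $n$-dimensional Cartan-Hadamard manifold $M$ with $K_M\le-1$ such that:
\begin{enumerate}
\item[(a)] if $p\in S$, then \eqref{ADP} has a unique solution for every $\varphi\in C^0(\partial_\infty M)$;
\item[(b)] if $p\notin S$, then every $u\in C^0(\overline M)$ with $|Q_pu|\le1$ outside a compact subset of $M$ is constant on $\partial_\infty M$.
\end{enumerate}
\end{thm}

For $S=(1,\infty)$, every continuous function on $\partial_\infty M$ has a harmonic extension, while no nonconstant one is the boundary value of a minimal graph. By (b), the same nonexistence holds for the equation $Q_1v=f(x,v)$ with any $f$ satisfying the decay condition of \cite{BCKRT}. For $S=\{1\}$ the roles are reversed. One can also take $S=\{2\}$, $S=[1,\infty)\setminus\{2\}$, or the rationals in $[1,\infty)$. In particular, the SC condition is not necessary for the solvability of any one of the problems \eqref{ADP}.

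The hypothesis on $S$ is sharp, so the description is complete.

\begin{thm}\label{converse}
For every Cartan-Hadamard manifold $M$, the set $S(M)$ is an $F_{\sigma\delta}$ set.
\end{thm}

By Ancona's theory \cite{An1}, the harmonic problem is solvable for every metric that is bi-Lipschitz to a Cartan-Hadamard metric of pinched negative curvature. Under the upper bound alone there is no such stability.

\begin{thm}\label{bilip}
For $n\ge3$ and $\ve>0$ there are $n$-dimensional Cartan-Hadamard manifolds $M$, $M^*$ with sectional curvature at most $-1$, and a $(1+\ve)$-bi-Lipschitz diffeomorphism $M^*\to M$, such that $S(M)=[1,\infty)$ while $M^*$ satisfies the conclusion of \textup{(b)} for every $p\geq1$.
\end{thm}

Thus no criterion that is invariant under bi-Lipschitz maps can characterize solvability, even for the Laplacian.

Let us describe the mechanism. Each $Q_p$ replaces a rapidly oscillating boundary datum $\xi(Ny)$ by a number $m_p(\xi)$. This number is the mean of $\xi$ for the Laplacian, and it is the median for minimal graphs of small slope. Our manifold consists of layers between horospheres, and the $k$-th layer translates boundary data sideways by $\xi_k(N_ky)$. Seen from the previous layer, this is a translation by $m_p(\xi_k)$. As a result, \eqref{ADP} is solvable exactly when $\sum_k m_p(\xi_k)$ converges.

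The idea of producing a sideways drift by warping one direction with a convex function is due to Ancona and Borb\'ely. The numbers $m_p(\xi)$, $p>1$, are boundary layer tails in the sense of homogenization theory; see \cite{BM,FZ}. Their deviation from the mean, accumulated along lacunary frequencies, was used by Wolff \cite{W} to disprove Fatou's theorem for the $p$-Laplacian. Theorem \ref{bilip} is in the spirit of Lyons' examples \cite{Ly} for the Liouville property, where no curvature condition is imposed. Our results concern the attainment of boundary values. They do not decide whether $K_M\le-1$ forces the existence of nonconstant bounded solutions.

\section{A general averaging result for oscillating boundary data}\label{sec-av}

Functions to which $Q_1$ is applied are of class $C^2$. For $p>1$ they are continuous and in $W^{1,p}_{\rm loc}$, and inequalities are meant weakly. We use freely the comparison principle on bounded domains. For $p>1$ we use the Harnack inequality, the interior $C^{1,\alpha}$ estimate and the continuity estimate at smooth boundaries, all with constants locally uniform in $p$ \cite{HKM,To}. For $p=1$ we use the interior gradient estimate and the solvability of the Dirichlet problem on small balls \cite{Sp}.

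\subsection{The numbers $m_p(\xi)$}
Let $\T=\R/\mathbb Z$.

\begin{lem}\label{cell}
Let $p>1$ and $\xi\in C^0(\T)$. On the flat half-cylinder $\T\times[0,\infty)$, with coordinates $(y,\nu)$, there is a unique bounded $p$-harmonic function $U_{p,\xi}$ with boundary values $\xi$. It lies above every bounded continuous subsolution with boundary values at most $\xi$. As $\nu\to\infty$ it converges to a constant $m_p(\xi)$, uniformly in $y$ and locally uniformly in $p$. The function $p\mapsto m_p(\xi)$ is continuous on $(1,\infty)$.
\end{lem}

\begin{proof}
A solution $U$ is obtained by exhaustion. There are cutoffs $\zeta_R(\nu)$, equal to $1$ for $\nu\le R$ and to $0$ for $\nu\geq 2R$, with $\|\nabla\zeta_R\|_{L^p}\to0$. By Caccioppoli's inequality, $U$ and any bounded subsolution $V$ therefore have finite $p$-energy away from the boundary. If $V\le U$ on the boundary, testing with $\zeta_R(V-U-\ve)_+$ and letting $R\to\infty$ gives $V\le U+\ve$. This proves comparison, also on open subsets of the half-cylinder, and uniqueness.

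In particular, the extrema of $U$ on $\{\nu\ge R\}$ are attained on $\{\nu=R\}$. Harnack's inequality on the circle $\{\nu=R+1\}$ then shows that the oscillation decays geometrically. Finally, if $p_j\to p$, then $U_{p_j,\xi}\to U_{p,\xi}$ locally uniformly, by compactness and uniqueness. Hence $m_{p_j}(\xi)\to m_p(\xi)$.
\end{proof}

We define $m_1(\xi)$ to be the median of $\xi$: the number $m$ such that $\{\xi>m\}$ and $\{\xi<m\}$ both have measure at most $1/2$. Since $\xi$ is continuous and $\T$ is connected, the median is unique and
\begin{equation}\label{median}
\big|\{\pm(\xi-m_1(\xi))>\ve\}\big|<1/2\quad\text{for every }\ve>0.
\end{equation}
For all $p\ge1$, the functional $m_p$ is order preserving and invariant under rotations of $\T$, and $m_p(a+b\xi)=a+b\,m_p(\xi)$ for $a,b\in\R$.

\subsection{Averaging in a slab}
By a \emph{slab} we mean $\Sigma=\R^{n-1}\times[0,\ell]$, $n\geq 2$, with a metric $d\nu^2+\sum_i g_i(X,\nu)\,dX_i^2$, where the $g_i$ are bounded away from zero and are bounded together with each of their derivatives. One of the coordinates $X_i$ is called $y$.

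\begin{lem}\label{layer}
Fix a slab, a function $\xi\in C^\infty(\T)$, a compact set $I\subset(1,\infty)$ and $B,\delta>0$. There is $R>0$ such that the following holds for all large $N$. Suppose that $p\in I$, $u\in C^0(\Sigma)$, $|u|\le B$, $|Q_pu|\le1$ and
\[
u(X,0)\le a(X)+b(X)\xi(Ny),\qquad \|a\|_{C^1},\ \|b\|_{C^1}\le B.
\]
Then $u(X,R/N)\le a(X)+b(X)m_p(\xi)+\delta$ for all $X$.
\end{lem}

\begin{proof}
Let $\kappa_0$ be the supremum of the length of $\partial_y$. Choose $R$ so that $|U_{p,\xi}-m_p(\xi)|\le\delta/(2B)$ for $\nu\ge R/\kappa_0$ and $p\in I$. Suppose that the conclusion fails for sequences $N_j\to\infty$, $p_j\to p$, $u_j$, $a_j$, $b_j$, $X_j$. We may assume $a_j(X_j)\to a_0$ and $b_j(X_j)\to b_0$. Move the origin to $(X_j,0)$, after rounding its $y$-coordinate to a multiple of $1/N_j$, and dilate by $N_j$.

Along a subsequence, the metrics converge to a constant diagonal metric in which $\partial_y$ has some length $\kappa\le\kappa_0$. The right-hand sides tend to zero, and the functions converge in $C^1_{\rm loc}$ to a bounded $p$-harmonic function $V$ on $\{\nu>0\}$. By the boundary estimate, $V\le a_0+b_0\xi(y)+o(1)$ uniformly as $\nu\to0$.

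Take the supremum of all translates of $V$ by integers in $y$ and by real numbers in the other $X_i$. These translates are locally equi-Lipschitz, so the supremum is a bounded continuous subsolution on the half-cylinder. Lemma \ref{cell} gives $V\le a_0+b_0U_{p,\xi}(y,\nu/\kappa)$. Thus $V\le a_0+b_0m_p(\xi)+\delta/2$ on $\{\nu=R\}$. Since $m_{p_j}(\xi)\to m_p(\xi)$, this is a contradiction.
\end{proof}

A smooth function $w$ on a slab is a \emph{$B$-barrier} for $Q_p$ if
\[
\|w\|_{C^2}\le B,\qquad |\nabla w|\ge 1/B,\qquad Q_pw\ge3/2 .
\]
In that case $Q_p(w+\ve\sqrt{1+|X|^2})\ge1$ for small $\ve$. Hence every bounded $u\in C^0(\Sigma)$ with $Q_pu\le1$ satisfies
\begin{equation}\label{comp}
\sup_\Sigma(u-w)=\sup_{\partial\Sigma}(u-w).
\end{equation}
For $k\in\mathbb N$ put $P_k=\{1\}\cup[1+\frac1k,1+k]$. The main result of this section is the following.

\begin{prop}\label{average}
Given $\xi\in C^\infty(\T)$, $k\in\mathbb N$ and $\delta>0$, there is $\gamma>0$ with the following property. For every slab $\Sigma$, every $\nu_0\in(0,\ell)$ and every $B>0$, the statement below holds for all large $N$.

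Let $p\in P_k$, let $w$ be a $B$-barrier for $Q_p$ with $|\nabla w|\le\gamma$ on $\{\nu=0\}$, and let $|b|\le k$, $\|b\|_{C^1}\le B$. If $u\in C^0(\Sigma)$, $|u|\le B$, $|Q_pu|\le1$ and
\[
u\le w\ \text{ on }\{\nu=\ell\},\qquad u\le w+b(X)\big(\xi(Ny)-m_p(\xi)\big)\ \text{ on }\{\nu=0\},
\]
then $u\le w+2\delta$ on $\{\nu=\nu_0\}$.
\end{prop}

\begin{proof}
For $p>1$, Lemma \ref{layer} gives $u\le w+2\delta$ on $\{\nu=R/N\}$ when $N$ is large. It then suffices to apply \eqref{comp} on $\{R/N\le\nu\le\ell\}$.

Let $p=1$. By \eqref{median},
\[
\gamma:=1-2\max_\pm\big|\{\pm(\xi-m_1(\xi))>\delta/(2k)\}\big|>0 .
\]
Take a smooth $\chi_0:\R\to[-1,1]$ equal to $-1$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. Put
\[
\chi(X,\theta)=\chi_0\big(b(X)(\xi(\theta)-m_1(\xi))\big),\qquad v=(u-w-\delta)_+ .
\]
The mean $\bar\chi(X)$ of $\chi$ over $\theta\in\T$ satisfies $\bar\chi\le-\gamma$. From now on $\chi$ stands for $\chi(X,Ny)$. The function $v$ vanishes near $\{\nu=\ell\}$, and $\chi=1$ at the points of $\{\nu=0\}$ where $v>0$.

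Fix $X_0$ and let $\zeta=\exp(-\kappa\sqrt{1+|X-X_0|^2})$, with $\kappa>0$ so small that $|\nabla\zeta|\le\zeta/8$. Below, $c$ and $C$ are positive constants independent of $N,X_0,u,w,b$.

\smallskip
\noindent\emph{Claim.} $\int_\Sigma\zeta v\le CN^{-1/2}$.
\smallskip

Write $Tu=\nabla u/\sqrt{1+|\nabla u|^2}$, and define $Tw$ in the same way. Almost everywhere,
\begin{equation}\label{two}
\langle Tu,\nabla v\rangle\ge|\nabla v|-C,\qquad \langle Tu,\nabla v\rangle\ge\langle Tw,\nabla v\rangle .
\end{equation}
Integrate $\dv((\zeta-\ve)_+v\,Tu)$ over $\{\nu>\ve\}$ and let $\ve\to0$. Since $|Tu|\le1$ and $\dv Tu\ge-1$, we obtain
\begin{equation}\label{upper}
\int_\Sigma\zeta\langle Tu,\nabla v\rangle\le\int_{\{\nu=0\}}\zeta v+\frac98\int_\Sigma\zeta v .
\end{equation}
In particular $\int_\Sigma\zeta|\nabla v|\le C$.

Let $l=N^{-1/2}$, $\vartheta=(1-\nu/l)_+$ and $Y=(1-\vartheta)Tw-\vartheta\chi\,\partial_\nu$. Then $|Y|\le1$, and \eqref{two} gives $\langle Tu,\nabla v\rangle\ge\langle Y,\nabla v\rangle-C\vartheta$. For $\nu>l$ we have $\dv Y\le-3/2$. For $\nu<l$ we have $|Tw|\le\gamma+Cl$, so
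\[
\dv Y=(1-\vartheta)\dv Tw+\frac{\langle Tw,\partial_\nu\rangle+\chi}{l}-\vartheta\chi\Delta\nu
\le-\frac32+C+\frac{\chi-\bar\chi}{l}.
\]
The outward component of $Y$ on $\{\nu=0\}$ is $\chi$, and $\chi v=v$ there. Integration by parts yields
\[
\int_\Sigma\zeta\langle Tu,\nabla v\rangle\ge\int_{\{\nu=0\}}\zeta v+\frac{11}8\int_\Sigma\zeta v-Cl-\frac1l\int_{\{\nu<l\}}\zeta v\,(\chi-\bar\chi).
\]
Let $\Theta(X,\theta)=\int_0^\theta(\chi(X,s)-\bar\chi(X))\,ds$. It is periodic in $\theta$, and
\[
\chi-\bar\chi=N^{-1}\partial_y[\Theta(X,Ny)]+O(1/N).
\]
Integrating by parts in $y$ and using $\int_\Sigma\zeta|\nabla v|\le C$, we see that the last integral is at most $C/N$. Together with \eqref{upper}, this gives $\frac14\int_\Sigma\zeta v\le C(l+1/(Nl))$ and proves the claim.

Suppose now that $u>w+2\delta$ at $P=(X_0,\nu_0)$. For a small $r_0$, depending only on $\Sigma,\nu_0,B,\delta$, the ball of radius $r_0$ about $(P,u(P))$ in $\Sigma\times\R$ lies above the graph of $w+\delta$. Let $V(r)$ be the volume of the part of the concentric ball of radius $r$ that lies below the graph of $u$.

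The upward unit normal of the graph, extended by vertical translation, has divergence $Q_1u\le1$. So the graph has area at most $V'(r)+V(r)$ in that ball, for almost every $r$. The isoperimetric inequality gives $cV^{n/(n+1)}\le2V'+V$, whence $V(r_0)\ge cr_0^{n+1}$ if $r_0$ is small. Therefore $\int_\Sigma\zeta v\ge cr_0^{n+1}$, which contradicts the claim for large $N$.
\end{proof}

\subsection{Dependence on the exponent}
For small $\ve>0$, let $\beta_\ve:\T\to[0,1]$ be smooth, equal to $1$ for $|y|\le2\ve$ and to $0$ for $3\ve\le|y|\le1/2$.

We need the following result of Aronsson \cite{Ar}; see also \cite{LV}. For $p>1$, the upper half-plane carries a positive $p$-harmonic function $\mathcal P$ that vanishes continuously on the boundary away from the origin and is homogeneous of degree $-\alpha(p)$, where
\[
\alpha(p)=\frac{3-p+2\sqrt{p^2-3p+3}}{3(p-1)} .
\]
With $s=\frac{2}{p-1}-1$ one has $3\alpha=s+\sqrt{s^2+3}$, so $\alpha$ is positive and strictly decreasing in $p$. The next lemma is a periodic version of the estimate for $p$-harmonic measure in \cite{LV}.

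\begin{lem}\label{bump}
For each $p>1$ there is $C$ such that $C^{-1}\ve^{\alpha(p)}\le m_p(\beta_\ve)\le C\ve^{\alpha(p)}$ for all small $\ve$.
\end{lem}

\begin{proof}
Let $U=U_{p,\beta_\ve}$, let $\alpha=\alpha(p)$, and let $r$ be the distance to the origin. By the boundary estimate and Harnack's inequality, $U\ge c$ on $\{r=\ve\}$. Comparison in the half-plane gives $U\ge c\ve^\alpha\mathcal P$ for $r\ge\ve$. Thus $m_p(\beta_\ve)\ge\min_{\{\nu=1\}}U\ge c\ve^\alpha$.

For the upper bound we work on the half-cylinder. Let $\mu=\max_{\{r=1/2\}}U$. Then $U\le\mu$ for $r\ge1/2$, and $U\le\mu+C\ve^\alpha\mathcal P(y,\nu+\ve)$ for $r\le1/2$. Hence $U\le\mu':=\mu+C\ve^\alpha$ on $\{r\ge1/4\}$. The function $\mu'-U$ is nonnegative on this region and equals $\mu'$ on its flat boundary. So it is at least $c\mu'$ on $\{r=1/2\}$. At a point where $U=\mu$ this reads $C\ve^\alpha\ge c\mu'$. Since $m_p(\beta_\ve)\le\mu'$, the lemma follows.
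\end{proof}

\begin{prop}\label{dense}
For each $k$, the finite sums $p\mapsto\sum_i m_p(\eta_i)$, with $\eta_i\in C^\infty(\T)$ nowhere zero, are dense in $C^0(P_k)$.
\end{prop}

\begin{proof}
Let $\mathcal A\subset C^0(P_k)$ be the closed span of the functions $p\mapsto m_p(\xi)$, where $\xi$ is smooth and supported in $|y|\le1/5$. They all vanish at $p=1$.

For two such functions $\xi_1,\xi_2$ and $N\in\mathbb N$, let $\xi(y)=\xi_1(y)\xi_2(Ny)$. Lemma \ref{layer}, applied to $\pm U_{p,\xi}$, gives $|U_{p,\xi}(\cdot,R/N)-m_p(\xi_2)\xi_1|\le\delta$ for large $N$. Since $m_p(\xi)=m_p(U_{p,\xi}(\cdot,R/N))$, it follows that $m_p(\xi)\to m_p(\xi_1)m_p(\xi_2)$ uniformly on $P_k$. So $\mathcal A$ is an algebra.

By Lemma \ref{bump}, $\mathcal A$ separates the points of $P_k\setminus\{1\}$ and has no common zero there. By the Stone-Weierstrass theorem, $\mathcal A$ and the constants span $C^0(P_k)$. Finally, $a+b\,m_p(\xi)=m_p(a+b\xi+C)+m_p(-C)$, and both arguments are nowhere zero for large $C$.
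\end{proof}

\section{Barriers in deformations of the hyperbolic space}\label{sec-bar}

From now on $n\ge3$. We write the points of the upper half-space as $(X,z)$, with $X=(x,y,x')\in\R\times\R\times\R^{n-3}$ and $z>0$. We consider the metrics
\[
g_h=g_\Hy+h(x,y,z)^2dy^2,\qquad g_\Hy=\frac{dx^2+|dx'|^2+dz^2}{z^2}.
\]
The slices $\{y=\text{const}\}$ are totally geodesic copies of $\Hy^{n-1}$. The symbols $D$, $D^2$ and $\Delta_\Hy$ denote the gradient, Hessian and Laplacian in a slice.

\begin{defin}
A smooth function $h(x,y,z)$ is \emph{admissible} if it is $1$-periodic in $y$, equals $1/z$ for $z\ge1$, is bounded together with each of its derivatives on every set $\{\rho\le z\le1\}$, $\rho>0$, and satisfies $D^2h\ge h\,g_\Hy$.
\end{defin}

With $s=-\log z$ we have $h_{ss}\ge h$, and $h=e^s$ for $s\le0$. Therefore
\begin{equation}\label{hs}
h\ge1/z,\qquad \partial_s\log h\ge1 .
\end{equation}
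Each region $\{\rho\le z\le\rho'\}$ is a slab, with $\nu=\log(z/\rho)$.

\begin{lem}\label{CH}
If $h$ is admissible, then $g_h$ defines a Cartan-Hadamard manifold $M$ with $K_M\le-1$. Moreover, $\overline M$ is the one-point compactification $\{z\ge0\}\cup\{\infty\}$ of the closed half-space.
\end{lem}

\begin{proof}
The metric dominates the hyperbolic one, so it is complete. The unit field $E=\partial_y/h$ is parallel along each slice, and $hE$ is a Jacobi field along the geodesics of the slice. Every tangent plane has an orthonormal basis $U$, $\cos a\,V+\sin a\,E$, with $U,V$ orthonormal and tangent to a slice. The mixed curvature term vanishes because the slice is totally geodesic. So the curvature of the plane is
\[
-\cos^2a-\sin^2a\,\frac{D^2h(U,U)}{h}\le-1 .
\]

The vertical lines are geodesics with a common upper endpoint, which we call $\infty$. Send $(X,0)$ to the lower endpoint of the line over $X$. We use three facts from \cite{EO}. First, $\gamma_v(t)\in\overline M$ depends continuously on the unit vector $v$ and on $t\in[-\infty,\infty]$, so the resulting map $\{z\ge0\}\to\overline M$ is continuous. Second, since $K_M\le-1$, a geodesic is determined by its two distinct endpoints, so the map is injective and omits $\infty$. Third, a geodesic ray far from a base point subtends a small angle there. When $|X|+z\to\infty$, the vertical ray above $(X,z)$ leaves every compact set, so the map extends continuously to $\infty$. Its image is then compact and contains $M$. Hence it is a homeomorphism onto $\overline M$.
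\end{proof}

For a function $\varphi(X)$, we put $\varphi^\tau(X)=\varphi(x+\tau,y,x')$, where $\tau$ may depend on $y$. We write $\|\varphi\|=\sup(|\varphi|+|d\varphi|+|d^2\varphi|)$, with Euclidean norms, and
\[
\mathcal K_k=\{\varphi\in C^\infty(\R^{n-1}):\ \|\varphi\|\le k,\ \varphi=0\text{ for }|x|\ge k\}.
\]
For the rest of this section we fix $\rho\in(0,1]$, $k\in\mathbb N$, $\delta,\gamma>0$ and $\xi\in C^\infty(\T)$ with $0<|\xi|\le1$. Our strategy is to foliate each slice by convex hypersurfaces whose orthogonal trajectories move by $\xi(y)$ in the $x$-direction. We then make $h$ grow so fast across the leaves that solutions are almost constant along these trajectories.

\begin{lem}\label{foliation}
There are $\mu,\Lambda_0>0$, $\tilde\rho\in(0,\min\{\rho/2,\gamma/(2k)\})$ and a smooth function $t(x,y,z)$, which is $1$-periodic in $y$ and has $t_z<0$ everywhere and $t_x=0$ for large $|x|$, such that:
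\begin{enumerate}
\item[(i)] $\mu t=\log(\rho/z)$ where $t\le1/5$, and $\mu(t-1)=\log(\tilde\rho/z)$ where $t\ge4/5$;
\item[(ii)] $D^2t+\Lambda_0\,Dt\otimes Dt\ge\Lambda_0^{-1}g_\Hy$;
\item[(iii)] for $\varphi\in\mathcal K_k$, the function $\psi$ that equals $\varphi$ on $\{z=\tilde\rho\}$ and is constant along the integral curves of $Dt$ satisfies
\[
|\psi-\varphi^{\xi(y)}|\le\delta\ \text{ on }\{z=\rho\},\qquad|\psi-\varphi|\le\|\varphi\|\max|\xi|+\delta\ \text{ everywhere}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Reflecting $x$ if necessary, we assume $\xi>0$. Let $H(s)$ equal $0$ for $s\le0$, $s-s^2/4$ on $[0,2]$ and $1$ for $s\ge2$. For $G=r^2+(\rho^2-r^2)H$, the integral $J=\int G'^2/(4G)$ tends to infinity as $r\to0$. Fix $r<\min\{\rho/2,\gamma/(2k)\}$ with $J>1$. Then mollify $H$ so slightly that still $J>1$. Now $H$ is smooth and nondecreasing, $H'$ has compact support, and $H''\ge-1$.

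Let $\lambda=\xi(y)/J\in(0,1)$. Choose $C$ so large that $H(\lambda(x+C))=1$ and $H(\lambda(x-C))=0$ for $|x|\le k+4$ and all $y$. Take smooth monotone functions $a,x_0,b$ of $t\in\R$, constant outside the intervals indicated: $a$ goes from $1$ to $0$ on $[\frac15,\frac25]$, $x_0$ goes from $-C$ to $C$ on $[\frac25,\frac35]$, and $b$ goes from $1$ to $0$ on $[\frac35,\frac45]$. Put
\[
q(x,y,t)=e^{-2\mu t}\Big(r^2+(\rho^2-r^2)\,b(t)\big[a(t)+(1-a(t))H\big(\lambda(x-x_0(t))\big)\big]\Big).
\]
For $\mu>0$ we have $q_t<0$ and $q_{xx}\ge-1$. The equation $z^2=q(x,y,t)$ defines $t(x,y,z)$, and (i) holds with $\tilde\rho=re^{-\mu}$.

On a level set of $t$ in a slice, $z^2+x^2+|x'|^2$ is a function of $(x,x')$ with positive definite Hessian. On a totally geodesic hemisphere it is an affine function. So the tangent hemisphere lies on the side where $t$ is larger, with nondegenerate contact. This means that $D^2t$ is positive definite on $(Dt)^\perp$. Outside $\{\frac15\le t\le\frac45\}$ the function $t$ is given by (i). Inside, it is periodic in $y$, independent of $x'$, and independent of $x$ for large $|x|$. Thus (ii) follows by compactness.

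Along an integral curve of $Dt$, parametrized by $t$, the coordinates $y$ and $x'$ are constant. We also have $2z\dot x+q_x\dot z=0$ and $2z\dot z=q_x\dot x+q_t$. Hence
\begin{equation}\label{ode}
\dot x=-\frac{q_xq_t}{4q+q_x^2}.
\end{equation}
Consider \eqref{ode} for $\mu=0$, and a solution with $|x(0)|\le k+2$. It is at rest until $t=2/5$. On $[\frac25,\frac35]$ we have $q=G(s)$ with $s=\lambda(x-x_0)$, so
\[
\dot s=-\lambda\dot x_0\,\frac{4G}{4G+\lambda^2G'^2}\le0,\qquad \dot x=-\lambda\,\frac{G'^2}{4G}\,\dot s .
\]
Thus $x$ increases by at most $\lambda J\le1$. By the choice of $C$, the variable $s$ crosses the whole support of $G'$, so the increase is exactly $\lambda J=\xi(y)$. After $t=3/5$ the solution is again at rest. Since solutions do not cross, those with $|x(0)|>k+2$ stay in $|x|>k+1$, where $\varphi=0$.

For small $\mu>0$, the solutions of \eqref{ode} on $[0,1]$ differ by at most $\delta/k$ from those for $\mu=0$ with the same initial time and position. This gives (iii).
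\end{proof}

Fix a smooth convex function $F_0$ that vanishes for $t\le0$, is positive for $t>0$ and is affine for $t\ge1$. For $\Lambda>0$, the function $F=e^{\Lambda t}F_0$ satisfies
\begin{equation}\label{F}
F'\ge\Lambda F\ge0,\qquad F''\ge\Lambda F' .
\end{equation}

\begin{prop}\label{barrier}
Let $h$ be admissible, let $c\in C^\infty(\T)$ be positive, and let $t$ be as in Lemma \ref{foliation}. For all large $\Lambda$, the function $\tilde h=h+c(y)F(t)$ is admissible and equals $h$ for $z\ge\rho$. Moreover, there is $B$ such that each $\varphi\in\mathcal K_k$ has an associated function $w$ on $\{\tilde\rho\le z\le e\rho\}$ that is a $B$-barrier for every $Q_p$, $p\in P_k$, in the metric $g_{\tilde h}$, and satisfies:
\begin{enumerate}
\item[(1)] $w\ge k$ on $\{z=e\rho\}$;
\item[(2)] $w\le\varphi^{\xi(y)}+2\delta$ on $\{z=\rho\}$;
\item[(3)] $w\le\varphi+\|\varphi\|\max|\xi|+2\delta$ for $z\le\rho$;
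\item[(4)] $w=\varphi$ and $|\nabla w|\le\gamma$ on $\{z=\tilde\rho\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\Lambda\ge\Lambda_0$, property (ii) and \eqref{F} give $D^2F(t)\ge\Lambda_0^{-1}F'g_\Hy\ge Fg_\Hy$. So $\tilde h$ is admissible.

Let $L\ge2k$ be so large that $t_0=\delta/(2L\mu)<1/5$. Take a smooth function $\beta$ with
\[
\beta(t)=\delta-L\mu t\ \text{ for }t\le t_0,\qquad\beta'<0,\qquad\beta(1)=0,\qquad|\beta'(1)|\le\mu\gamma/2 .
\]
Put $w=\psi+\beta(t)$, with $\psi$ as in (iii). Properties (1)--(4) follow from Lemma \ref{foliation} and \eqref{hs}. The functions $\psi$ are bounded in $C^2$, uniformly in $\varphi\in\mathcal K_k$. Since $D\psi\perp Dt$, the norm $|Dw|$ is bounded away from zero. It remains to choose first $L$ and then $\Lambda$ so that $Q_pw\ge3/2$.

We have $-Q_pw=A\big(\Delta w+\theta\,\nabla^2w(\nabla w,\nabla w)/|\nabla w|^2\big)$. Here $A=|\nabla w|^{p-2}$ and $\theta=p-2$ if $p>1$, while $A=(1+|\nabla w|^2)^{-1/2}$ and $\theta=-A^2|\nabla w|^2$ if $p=1$. Let $E=\partial_y/\tilde h$, $\omega=w_y/\tilde h$ and $\Gamma=\langle D\log\tilde h,Dw\rangle$. For $U,V$ tangent to a slice,
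\[
\nabla^2w(U,V)=D^2w(U,V),\qquad\nabla^2w(U,E)=U\omega,\qquad\nabla^2w(E,E)=\frac{\omega_y}{\tilde h}+\Gamma .
\]
Since $\nabla w=Dw+\omega E$, we get
\begin{equation}\label{formula}
\begin{aligned}
-\frac{Q_pw}{A}={}&\Big(1-\frac{\theta\omega^2}{|\nabla w|^2}\Big)\Gamma+\Delta_\Hy w+\Big(1+\frac{\theta\omega^2}{|\nabla w|^2}\Big)\frac{\omega_y}{\tilde h}\\
&+\theta\,\frac{D^2w(Dw,Dw)+2\omega\tilde h^{-1}\langle Dw,Dw_y\rangle}{|\nabla w|^2}.
\end{aligned}
\end{equation}

\emph{The region $t\le t_0$.} Here $w=\psi(X)+\delta-Ls$ with $s=\log(\rho/z)$, and $F(t)$ depends only on $z$. In this paragraph, constants are independent of $L$ and $\Lambda$. The quantities $1/\tilde h$, $\tilde h_x/\tilde h$ and $\tilde h_y/\tilde h$ are bounded. So $\omega$ and $\omega_y$ are bounded, and $L\le|\nabla w|\le L+C$. By \eqref{hs}, $\Gamma\le-L+C$. Also $\Delta_\Hy w\le-(n-2)L+C$. Since $D^2s(Ds,\cdot)=0$, the last two terms of \eqref{formula} are bounded. Finally, $A\ge1/(L+C)$. For large $L$ we conclude that
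\[
Q_pw\ge\frac{(n-1)L-C}{L+C}\ge\frac32 .
\]

\emph{The region $t_0\le t\le1$.} Now $L$ and $\beta$ are fixed, and constants are independent of $\Lambda$. As $\Lambda\to\infty$, the function $1/\tilde h$ tends to zero in $C^1$ on this region, because $F\ge e^{\Lambda t_0}F_0(t_0)$ and $F'\le(\Lambda+C)F$. Thus $\omega\to0$, all terms of \eqref{formula} but the first stay bounded, and $A$ stays bounded away from zero. On the other hand,
\[
\Gamma=\frac{\langle Dh,Dw\rangle+cF'\beta'|Dt|^2}{h+cF}\le C-\frac{\Lambda}{C}.
\]
Hence $Q_pw\to+\infty$, uniformly in the point, in $\varphi\in\mathcal K_k$ and in $p\in P_k$.
\end{proof}

\section{The asymptotic Dirichlet problem}\label{sec-ADP}

We deduce Theorem \ref{main} from the following criterion.

\begin{thm}\label{series}
Let $\xi_k\in C^\infty(\T)$, $k\geq 1$, be nowhere zero, with $d_k=\max|\xi_k|\le1$ and $\sum d_k^2<\infty$. There is an admissible $h$ with the following property. For each $p\ge1$, the conclusion of Theorem \ref{main}\textup{(a)} holds for $g_h$ if $\sum_km_p(\xi_k)$ converges, and the conclusion of Theorem \ref{main}\textup{(b)} holds otherwise.
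\end{thm}

We construct $h$ by induction. Put $\delta_k=2^{-k}$, $h_0=1/z$, $\rho_1=1$ and $N_1=1$. Given $h_{k-1}$, $\rho_k$ and $N_k$, write $\hat\xi_k(y)=\xi_k(N_ky)$ and make three choices, in this order.
\begin{enumerate}
\item[I.] Let $\gamma_k$ be the number given by Proposition \ref{average} for $\xi_{k+1},k,\delta_k$.
\item[II.] Apply Proposition \ref{barrier} to $h_{k-1}$, with $c=1$ and the data $\rho_k,k,\delta_k,\gamma_k,\hat\xi_k$. This gives $h_k=h_{k-1}+F_k(t_k)$, a level $\rho_{k+1}<\rho_k/2$ and a constant $B_k\ge k$.
\item[III.] Take an integer $N_{k+1}$ for which Proposition \ref{average} holds on the slab $\{\rho_{k+1}\le z\le e\rho_k\}$, with the metric $g_{h_k}$, the constant $B_k$ and the intermediate level $\{z=\rho_k\}$.
\end{enumerate}
Later steps do not change the metric on $\{z\ge\rho_{k+1}\}$. So $h=\lim h_k$ is admissible, and the barriers of step II remain barriers for $g_h$.

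\begin{lem}\label{transport}
Fix $p\ge1$, $\varphi\in C^\infty_c(\R^{n-1})$ and $A>0$. There are $k_0$ and numbers $\ve_k\to0$ with the following property. Let $k_0\le k<K$, and suppose that the sums $\tau_i=\sum_{j=i+1}^Km_p(\xi_j)$ satisfy $|\tau_i|\le1$ for $k\le i\le K$. Let $u$ be continuous on $\{\rho_K\le z\le e\rho_k\}$, with $|u|\le A$ and $|Q_pu|\le1$. If $|u-\varphi|\le\eta\le1$ on $\{z=\rho_K\}$, then
\[
|u-\varphi^{\tau_k}|\le\eta+\ve_k\quad\text{on }\{\rho_{k+1}\le z\le\rho_k\}.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to prove the upper bound. Define
\[
\eta_K=\eta+\|\varphi\|d_K,\qquad\eta_i=\eta_{i+1}+2\|\varphi\|d_{i+1}^2+4\delta_i .
\]
These numbers are bounded independently of $K$. Choose $k_0$ larger than all the numbers $A+\eta_i$, and so large that $\varphi^\tau\in\mathcal K_{k_0}$ for $|\tau|\le1$. We show by downward induction that
\begin{equation}\label{ind}
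u\le\varphi^{\tau_i+\hat\xi_i(y)}+\eta_i\quad\text{on }\{z=\rho_i\}.
\end{equation}
This is clear for $i=K$. Assume it for $i+1$. Since $\tau_{i+1}=\tau_i-m_p(\xi_{i+1})$, Taylor's formula shows that $v=u-\eta_{i+1}-2\|\varphi\|d_{i+1}^2$ satisfies
\[
v\le\varphi^{\tau_i}+\partial_x\varphi^{\tau_i}\,\big(\xi_{i+1}(N_{i+1}y)-m_p(\xi_{i+1})\big)\quad\text{on }\{z=\rho_{i+1}\}.
\]
Let $w$ be the barrier associated with $\varphi^{\tau_i}$ at the $i$-th step. By (1) and (4) of Proposition \ref{barrier}, Proposition \ref{average} applies and gives $v\le w+2\delta_i$ on $\{z=\rho_i\}$. With (2), this is \eqref{ind}.

At the last step, $i=k$, formula \eqref{comp} also gives $v\le w+2\|\varphi\|d_{k+1}$ on the whole slab. By (3),
\[
u\le\varphi^{\tau_k}+\eta_k+\|\varphi\|(d_k+2d_{k+1})\quad\text{for }\rho_{k+1}\le z\le\rho_k .
\]
Finally, $\eta_k-\eta\to0$ as $k\to\infty$, uniformly in $K>k$.
\end{proof}

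The point $\infty$ is handled by the next lemma. Its proof adapts the removal of isolated singularities in \cite{BR} and \cite[Section 5]{BCKRT}.

\begin{lem}\label{infinity}
Let $h$ be admissible and let $u$ be a bounded entire solution of $Q_pu=0$. Suppose that $u(\cdot,z)$ converges uniformly, as $z\to0$, to a compactly supported function $\varphi$. Then $u$ tends to $0$ at the point $\infty$.
\end{lem}

\begin{proof}
By symmetry it suffices to rule out $\lambda:=\limsup_{P\to\infty}u(P)>0$. Choose $\rho\le1$ with $|u-\varphi|\le\lambda/2$ for $z\le\rho$. Let $(X_j,z_j)\to\infty$ be any sequence along which $u\to\lambda$. Then $z_j>\rho$ for large $j$.

The geometry is bounded on $\{z\ge\rho/2\}$. So Harnack's inequality applies to $\lambda+o(1)-u$; for $p=1$ this uses the interior gradient estimate. It shows that $u\to\lambda$ along every sequence in $\{z\ge\rho\}$ at bounded distance from $(X_j,z_j)$. By the choice of $\rho$, we must have $z_j\to\infty$. In particular, $\lambda':=\limsup_{|X|\to\infty}u(X,1)<\lambda$.

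Choose $Y_j\in\R^{n-1}$ with $|Y_j-X_j|=2z_j$ and $|Y_j|\ge2z_j$. The metric is hyperbolic on $\Omega_j=\{z>1,\ |X-Y_j|^2+z^2<z_j^2\}$. Let $d$ be the hyperbolic distance to the hemisphere bounding $\Omega_j$, and put
\[
W(d)=\int_d^\infty\frac{ds}{\sqrt{\cosh^{2n-2}s-1}}\quad(p=1),\qquad W(d)=C\int_d^\infty(\cosh s)^{-\frac{n-1}{p-1}}ds\quad(p>1).
\]
This is a solution in $\Omega_j$. We have $W(0)\ge2\sup|u|$ if $C$ is large, and $W(0)=+\infty$ for $p=1$. By comparison, $u\le\lambda'+o(1)+W(d)$ in $\Omega_j$. Fix $d_0$ with $W(d_0)<\lambda-\lambda'$. The points $(Y_j,e^{-d_0}z_j)$ are at bounded distance from $(X_j,z_j)$, but $u$ does not tend to $\lambda$ along them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Suppose that the series converges, and let $\varphi\in C_c^\infty(\R^{n-1})$. Perron's method gives a solution $u_K$ on $\{z>\rho_K\}$ with $|u_K|\le\|\varphi\|$ and boundary values $\varphi$. Indeed, by the computation for the region $t\le t_0$ in Proposition \ref{barrier}, the functions $\varphi\pm L\log(z/\rho_K)$ are upper and lower barriers on $\{\rho_K\le z\le e\rho_K\}$ when $L$ is large. A subsequence of $(u_K)$ converges locally uniformly to an entire solution $u$.

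The tails of the series tend to zero. So Lemma \ref{transport}, with $\eta=0$, shows that $u(\cdot,z)\to\varphi$ uniformly as $z\to0$. By Lemmas \ref{CH} and \ref{infinity}, $u$ solves \eqref{ADP}. The functions $\varphi+\text{const}$ are dense in $C^0(\partial_\infty M)$. By comparison, two solutions of \eqref{ADP} differ by at most the uniform distance between their boundary data. This gives uniqueness, and existence for all continuous data.

Suppose now that the series diverges. Let $u$ be as in (b), with boundary values $\varphi_0$. We may assume $\varphi_0(\infty)=0$. Since $\overline M$ is compact, $u(\cdot,z)\to\varphi_0$ uniformly as $z\to0$. The Cauchy criterion fails, so there is $\tau_0\in(0,1/4)$ such that, for infinitely many $k$, some sum $\sum_{j=k+1}^Km_p(\xi_j)$ has modulus at least $\tau_0$.

Fix $\tau\in(0,\tau_0]$. For each such $k$, let $K$ be the first index at which this modulus is at least $\tau$. Since $d_j\to0$, the sums in Lemma \ref{transport} satisfy $|\tau_k|\to\tau$, and $|\tau_i|\le1$ for $k\le i\le K$ when $k$ is large. Given $\eta\in(0,1)$, take $\varphi\in C^\infty_c(\R^{n-1})$ with $|\varphi-\varphi_0|\le\eta/2$. Applying Lemma \ref{transport} and letting $k\to\infty$, we obtain $\sup|\varphi_0-\varphi_0^{\tau}|\le2\eta$; the sign of $\tau_k$ does not affect this supremum.

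So $\varphi_0$ is invariant under all small translations in $x$, and is therefore independent of $x$. Since it tends to $0$ at $\infty$, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By a theorem of Hahn \cite{Ha} and Sierpi\'nski \cite{Si}, every $F_{\sigma\delta}$ subset of an open interval is the set of points at which some sequence of continuous real functions has a finite limit. Take such a sequence $(f_j)$ on $(1,\infty)$ for the set $S\setminus\{1\}$. Put $f_j(1)=0$ if $1\in S$, and $f_j(1)=j$ otherwise. By Proposition \ref{dense}, for each $j$ there are nowhere zero $\eta_{j,1},\dots,\eta_{j,I_j}\in C^\infty(\T)$ with
\[
\Big|\sum_im_p(\eta_{j,i})-\big(f_{j+1}(p)-f_j(p)\big)\Big|\le2^{-j}\quad\text{for }p\in P_j .
\]
Let $C_j=\sum_i\max|\eta_{j,i}|$, and take an integer $L_j\ge2^j(1+C_j)^2$. The $j$-th block is the list $\eta_{j,1}/L_j,\dots,\eta_{j,I_j}/L_j$, repeated $L_j$ times. Let $(\xi_k)$ be the concatenation of the blocks. Then $d_k\le1$ and $\sum d_k^2\le\sum C_j^2/L_j<\infty$.

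Fix $p$; it lies in $P_j$ for all large $j$. The partial sums of $\sum m_p(\xi_k)$ at the ends of the blocks converge if and only if $(f_j(p))$ does. A partial sum inside the $j$-th block is within $C_j/L_j\le2^{-j}$ of a convex combination of the partial sums at its two ends. Hence the series converges if and only if $p\in S$. Theorem \ref{series} and Lemma \ref{CH} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
It suffices to consider $p>1$. Let $B_j$ be the ball of radius $j$ about a fixed point. For $\phi\in C^0(\overline M)$, let $u_j^p\in C^0(\overline M)$ be $p$-harmonic in $B_j$ and equal to $\phi$ outside. By compactness and uniqueness, $u^p_j$ depends continuously on $p$ in the uniform norm.

If \eqref{ADP} has a solution $u$ with the boundary values of $\phi$, then $|u_j^p-u|\le\sup_{M\setminus B_j}|\phi-u|\to0$. Conversely, if $(u^p_j)_j$ is uniformly Cauchy, its limit is such a solution. So the exponents for which this datum is attained form the $F_{\sigma\delta}$ set
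\[
\bigcap_{m}\bigcup_{J}\bigcap_{i,j\ge J}\big\{p:\ \sup|u_i^p-u_j^p|\le1/m\big\}.
\]
The set $S(M)\setminus\{1\}$ is the intersection of these sets over a countable dense family of functions $\phi$.
\end{proof}

\section{Bi-Lipschitz changes of the metric}

The number $m_p(\xi)$ changes when $\T$ is reparametrized. We use this to construct two almost isometric manifolds whose series behave differently.

\begin{proof}[Proof of Theorem \ref{bilip}]
It suffices to obtain the bi-Lipschitz constant $1+O(\ve)$, with an absolute implied constant, for small $\ve$.

\emph{The two series.} Let $\sigma(y)=y-\frac{\ve}{2\pi}\sin2\pi y$ and $\eta(y)=2+\cos2\pi y$. Since $\eta(y+\frac12)=4-\eta(y)$, we have $m_p(\eta)=2$. The iterates $\sigma^J$ converge to $0$ locally uniformly on $\T\setminus\{\frac12\}$. Hence $m_p(\eta\circ\sigma^J)\to3$ for every $p$: this is clear for $p=1$ and follows from Lemma \ref{bump} for $p>1$.

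Let $L_J=3\cdot2^J$. The $J$-th block is the list of pairs
\[
-\eta\circ\sigma^j/L_J,\quad\eta\circ\sigma^j/L_J\qquad(j=0,\dots,J-1),
\]
repeated $L_J$ times. Let $(\xi_k)$ be the concatenation of the blocks. Then $\sum d_k^2<\infty$, and $\sum m_p(\xi_k)$ converges for every $p$. Put $\sigma_k=\mathrm{id}$ for odd $k$, $\sigma_k=\sigma$ for even $k$, and $\xi_k^*=\xi_k\circ\sigma_k$. The $J$-th block of $\sum m_p(\xi_k^*)$ has sum $m_p(\eta\circ\sigma^J)-2$, which tends to $1$. So this series diverges for every $p$.

\emph{The two manifolds.} Let $M$ be given by the function $h=1/z+\sum F_k(t_k)$ of Section \ref{sec-ADP}. In the course of its construction, define $Z_0(y)=y$ and
\[
Z_k=\frac{\sigma_k(N_kZ_{k-1})}{N_k},\qquad t_k^*(x,y,z)=t_k(x,Z_k(y),z).
\]
Each $Z_k$ is a diffeomorphism of $\R$ that commutes with the unit translation, and $Z_1(y)=y$. Moreover,
\begin{equation}\label{Z}
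|Z_k-Z_{k-1}|\le1/N_k,\qquad|Z_k'/Z_{k-1}'-1|\le\ve .
\end{equation}
Let $M^*$ be given by $h^*=\lim h_k^*$, where $h_0^*=1/z$ and $h^*_k=h^*_{k-1}+Z_k'(y)F_k(t_k^*)$.

In the proof of Lemma \ref{foliation}, $y$ is only a parameter. So $t^*_k$ has the properties listed there for the displacement $\hat\xi_k\circ Z_k=\xi_k^*(N_kZ_{k-1})$. In steps I--III, any sufficiently small $\gamma_k$ and any sufficiently large $\Lambda$ and $N_{k+1}$ may be used. We can therefore choose them to serve for both manifolds. For $M^*$ we apply Proposition \ref{barrier} with $c=Z_k'$, and Proposition \ref{average} to $\xi^*_{k+1}$, with the coordinate $Z_k(y)$ in place of $y$. The proof of Theorem \ref{series} then applies to both. It gives (a) on $M$ and (b) on $M^*$, for every $p$.

We impose one more condition in step II. On $\{z\le\rho_{k+1}\}$ we have $t_k=t_k^*=1+\mu^{-1}\log(\rho_{k+1}/z)$, while $h_{k-1}$ and $h^*_{k-1}$ are at most $Cz^{-C}$. Increasing $\Lambda$, we obtain
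\begin{equation}\label{dom}
h_{k-1}\le\ve F_k(t_k),\qquad h^*_{k-1}\le\ve Z_k'F_k(t_k)\qquad\text{on }\{z\le\rho_{k+1}\}.
\end{equation}
By \eqref{dom} for $k-1$, on the layer $\{\rho_{k+1}\le z\le\rho_k\}$ the sums defining $h$ and $h^*$ equal their last two terms, up to a factor $1+O(\ve)$. Together with \eqref{Z}, this gives
\begin{equation}\label{ratio}
Z_k'(y)\,h(x,Z_k(y),z)=(1+O(\ve))\,h^*(x,y,z)
\end{equation}
on that layer. For $k=1$ this is trivial.

\emph{The diffeomorphism.} Put $Z(y,z)=y$ for $z\ge1$. On the $k$-th layer put $Z=Z_k+\vartheta_k(z)(Z_{k+1}-Z_k)$, where $\vartheta_k$ is smooth with values in $[0,1]$, equal to $0$ near $\rho_k$ and to $1$ near $\rho_{k+1}$. The map $\Phi(x,y,x',z)=(x,Z(y,z),x',z)$ is a diffeomorphism $M^*\to M$. It pulls $g_h$ back to
\[
g_\Hy+h(x,Z,z)^2\,(Z_y\,dy+Z_z\,dz)^2 .
\]
On the $k$-th layer, $h$ and $\vartheta_k$ are fixed before $N_{k+1}$ is chosen. By \eqref{Z}, for large $N_{k+1}$ we have there
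\[
|z\,h(x,Z,z)Z_z|\le\ve,\qquad\frac{h(x,Z,z)}{h(x,Z_k,z)}=1+O(\ve),\qquad\frac{Z_y}{Z_k'}=1+O(\ve).
\]
In view of \eqref{ratio}, the pulled back metric lies between $(1-O(\ve))g_{h^*}$ and $(1+O(\ve))g_{h^*}$.
\end{proof}

\end{document}
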